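\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\OMov{\overline{\mathrm{Mov}}}
\def\OAmp{\overline{\mathrm{Amp}}{}}
\def\ONE{\overline{\mathrm{NE}}}

\begin{document}

\title[Polyhedrality of cones of $k$-movable curves]{Polyhedrality and its failure for cones of $k$-movable curves on Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cone generated by curves that sweep out subvarieties of dimension at least $k$ need not be polyhedral on a Mori dream space. It can have a circular face on a smooth log Fano variety, and it can fail to be polyhedral on a $\Q$-factorial terminal Gorenstein Fano variety. On a Fano manifold, by contrast, it is rational polyhedral for every $k$.
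\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n$-dimensional complex projective variety. Write $\OMov_k(X)$ for the closed convex cone in $N_1(X)_\R$ generated by the irreducible curves that belong to a family sweeping out a subvariety of dimension at least $k$. These cones, studied by Payne \cite{Payne}, interpolate between the cone of movable curves and the Mori cone:
\[
\OMov(X) = \OMov_n(X) \subset \cdots \subset \OMov_1(X) = \ONE(X).
\]
If $X$ is $\Q$-factorial and log Fano, then both ends of this chain are rational polyhedral. For $k=1$ this is the cone theorem \cite[Theorem 3.7]{KM}, and for $k=n$ it is a theorem of Birkar, Cascini, Hacon, and McKernan \cite{BCHM}. Are the intermediate cones polyhedral as well? We show that the answer is no, even when the singularities are very mild.

Recall that a pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor, is log Fano if it is klt and $-(K_X+\Delta)$ is ample. A $\Q$-factorial variety that admits such a boundary is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.

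\begin{theorem}\label{negative}
\hfill
\begin{enumerate}
\item For all $4 \leq k < n$, there is a log Fano pair $(X,\Delta)$, with $X$ smooth and rational of dimension $n$, such that $\OMov_k(X)$ has a three-dimensional circular cone as a face.

\item For every $c \geq 2$, there is a $\Q$-factorial terminal Fano variety $X$ of dimension $n = 6c+2$, with singular locus of codimension $c+3$, such that $\OMov_{n-c}(X)$ is not polyhedral. If $c \equiv 1 \pmod 4$, then $X$ is Gorenstein.
\end{enumerate}
\end{theorem}

The known finiteness theorems for $1<k<n$ concern a larger cone. Let $B(D)$ be the stable base locus of a $\Q$-divisor $D$, and let $\OAmp^{n-k}(X)$ be the closed cone generated by the divisors with $\dim B(D)<k$. Then
\begin{equation}\label{inclusion}
\OMov_k(X) \subset \OAmp^{n-k}(X)^\vee.
\end{equation}
Payne showed that this inclusion can be strict for toric varieties, and that for these varieties it becomes an equality once curves on small modifications of $X$ are added to the left-hand side. Choi extended the latter result to Mori dream spaces and raised the question of polyhedrality \cite[Corollary 4.3 and Question 4.4]{Choi}. Brambilla, Dumitrescu, Postinghel, and Santana S\'anchez answered it for divisors: on a Mori dream space, $\OAmp^{n-k}(X)$ is always rational polyhedral \cite[Theorem 1.1]{BDPS}. Versions of Batyrev's cone theorem for the enlarged cones of curves are discussed by Choi and Gongyo \cite{CG}.

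To our knowledge, the question for curves on $X$ itself has remained open. Theorem \ref{negative} shows that the small modifications cannot be removed from these finiteness statements. In particular, no cone theorem for klt pairs can describe the negative part of $\OMov_k(X)$ by countably many extremal rays.

The authors of \cite{BDPS} also ask when (\ref{inclusion}) is an equality, a property that they call strong duality, and they prove it for the Mori dream blow ups of $\P^n$ at general points. Our second result is a criterion for strong duality. It explains why Theorem \ref{negative} needs either a boundary or singularities.

\begin{theorem}\label{positive}
Let $(X,\Delta)$ be a $\Q$-factorial log Fano pair of dimension $n$, and let $1 \leq k<n$. Suppose that every prime divisor over $X$ whose center has dimension less than $k$ has log discrepancy at least $n-k+1$. Then
\[
\OMov_k(X) = \OAmp^{n-k}(X)^\vee,
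\]
and this cone is rational polyhedral. In particular, both conclusions hold for every $k$ when $X$ is a Fano manifold.
\end{theorem}

The proof of Theorem \ref{positive} finds curves on a small modification, as in \cite{Payne} and \cite{Choi}, and then shows that they avoid the modified locus. The second step uses Shokurov's observation that discrepancies control the dimensions of flipped loci \cite{Shokurov}, together with the bound on minimal log discrepancies in a recent preprint of Landi \cite{Landi}. Theorem \ref{negative} does not depend on that preprint.

Our constructions require $k \geq 4$, and we do not know what happens for the two smallest intermediate values.

\vspace{10 pt}

\noindent \textbf{Problem.} Are $\OMov_2(X)$ and $\OMov_3(X)$ polyhedral for every Mori dream space $X$?

\vspace{10 pt}

The smallest of our examples is the following fivefold. The device of blowing up a K3 surface with a round cone appears in an example of Tschinkel concerning two-dimensional cycles \cite[Section 6]{DELV}. Negative sections of split projective bundles are used for related purposes in \cite[Remark 6.3]{BDPP} and \cite[Example 1]{Payne}.

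\begin{example}\label{fivefold}
\emph{Let $F = \P^1 \times \P^1 \times \P^1$, let $M = \O(1,1,1)$, and regard $F$ as the negative section of
\[
Y = \P(\O_F \oplus M \oplus M) \longrightarrow F.
\]
Let $X$ be the blow up of $Y$ along a very general surface $S \subset F$ of tridegree $(2,2,2)$. We will prove the following.
\begin{enumerate}
\item There is a boundary $\Delta$ such that $(X,\Delta)$ is log Fano.
\item Projection to $N_1(F)_\R = \R^3$ identifies a face of $\OMov_4(X)$ with
\[
\{ b \in \R^3_{\geq 0} : b_1^2+b_2^2+b_3^2 \leq 2(b_1b_2+b_1b_3+b_2b_3) \}.
\]
\end{enumerate}
The face arises from a contraction of $X$ whose exceptional locus is the union of the exceptional divisor $E$ and a copy of $F$. The rulings of $F$ contribute to the Mori cone, which is polyhedral. But they sweep out only a threefold, so the corresponding face of $\OMov_4(X)$ sees only $E$, which is a projective bundle over the K3 surface $S$.}
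\end{example}

\section{Birational preliminaries}

We work over the complex numbers. Subvarieties are irreducible, and projective bundles parametrize one-dimensional quotients. A family of curves is an algebraic family of effective $1$-cycles with irreducible base and irreducible general member. It sweeps out $V$ if the union of its members is dense in $V$. Such a family has nonnegative degree on every effective $\Q$-Cartier divisor that does not contain $V$, and this gives (\ref{inclusion}). If $V$ is smooth, then $\OMov(V)$ is dual to the cone of pseudo-effective divisors on $V$ \cite[Theorem 0.2]{BDPP}.

The Chow variety of curves in $V$ has countably many components. So, if a general point of $V$ lies on an irreducible curve $C \subset V$ with $(D \cdot C)<0$, then some family of $D$-negative curves sweeps out $V$.

The augmented base locus $B_+(G)$ of a $\Q$-divisor $G$ is the intersection of the supports of the effective $\Q$-divisors $N$ such that $G-N$ is ample. It is equal to $B(G-A)$ for every sufficiently small ample $\Q$-divisor $A$. See \cite[10.3]{PAG}.

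We use the following properties of a Mori dream space \cite[Definition 1.10 and Proposition 1.11]{HK}. On each of its projective $\Q$-factorial small modifications, the nef cone is rational polyhedral and every nef $\Q$-divisor is semiample. The minimal model program can be run for any divisor, and it terminates.

We write $a(E,X,\Delta)$ for the log discrepancy of a prime divisor $E$ over $X$. If $X$ is smooth and the center of $E$ has codimension $d$, then $a(E,X,0) \geq d$. We need two further facts.
\begin{enumerate}
\item[(A)] A $(K_X+\Delta)$-flip does not decrease $a(E,X,\Delta)$, and increases it strictly if the center of $E$ lies in the flipping locus \cite[Lemma 3.38]{KM}.
\item[(B)] If $(X,\Delta)$ is $\Q$-factorial and klt, then every subvariety of codimension $d>0$ is the center of a divisor $E$ with $a(E,X,\Delta) \leq d$.
\end{enumerate}
For closed points, (B) is Shokurov's conjecture that minimal log discrepancies are bounded by the dimension, proved in \cite{Landi}. The general case follows, since the minimal log discrepancy at a general closed point of a subvariety $Z$ exceeds that at the generic point by $\dim Z$ \cite[Section 2]{Ambro}.

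\section{Constructing log Fano varieties}

We begin with a way of isolating one subvariety in a face of $\OMov_k(X)$.

\begin{proposition}\label{face}
Let $X$ be smooth and projective, and let $\iota: E \hookrightarrow X$ be a smooth subvariety of dimension $k$. Let $G$ be a divisor such that
\begin{enumerate}
\item $G|_E$ is numerically trivial,
\item $B_+(G) \subset E \cup F$, for some closed set $F$ of dimension less than $k$.
\end{enumerate}
Then $G$ is nonnegative on $\OMov_k(X)$, and the face that it cuts out is $\iota_* \OMov(E)$.
\end{proposition}

\begin{proof}
Choose an ample $\Q$-divisor $A$ with $B(G-A) \subset E \cup F$, and let
\[
\mathcal K = \{ \gamma \in \ONE(X) : (G \cdot \gamma) \geq (A \cdot \gamma) \}.
\]
Suppose a family of curves sweeps out $V$, with $\dim V \geq k$. If $V \subset E \cup F$, then $V=E$. Otherwise, the class of the family lies in $\mathcal K$. Since $A$ is positive on nonzero pseudo-effective classes, both on $E$ and on $X$, the cones $\iota_*\OMov(E)$ and $\mathcal K + \iota_*\OMov(E)$ are closed. Hence
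\[
\iota_* \OMov(E) \subset \OMov_k(X) \subset \mathcal K + \iota_* \OMov(E).
\]
The proposition follows, because $G$ vanishes on $\iota_*\OMov(E)$ and is positive on $\mathcal K \smallsetminus \{0\}$.
\end{proof}

We will use the following bundle twice. Let $Z$ be smooth and projective, let $M$ be ample on $Z$, and let
\[
p : P = \P(\O_Z \oplus M^{\oplus m}) \longrightarrow Z,
\]
with $m \geq 1$. The tautological class $G$ is nef, and $G + p^*A$ is ample for every ample $\Q$-divisor $A$ on $Z$. The summands $M$ give divisors $\Gamma_1, \ldots, \Gamma_m$ of class $G - p^*M$. They meet transversely along a section, which we identify with $Z$. This section has conormal bundle $M^{\oplus m}$, and $G|_Z$ is trivial. We have
\begin{equation}\label{bundle}
K_P + \Gamma_1 + \cdots + \Gamma_m \sim p^*K_Z - G \mbox{ \ \ and \ \ } 2G \sim (G + p^*M) + \Gamma_j.
\end{equation}
The second relation shows that $B_+(G) \subset Z$.

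\begin{proposition}\label{log Fano}
Let $F$ be a Fano manifold, let $S \subset F$ be a smooth irreducible divisor of positive dimension, and let $\dim F < k < n$. Then there is a log Fano pair $(X,\Delta)$, with $X$ smooth of dimension $n$ and birational to $F \times \P^{n-\dim F}$, such that a face of $\OMov_k(X)$ is linearly isomorphic to the image of $\OMov(S)$ in $N_1(F)_\R$.
\end{proposition}

\begin{proof}
Suppose first that $n=k+1$. Choose an ample divisor $M$ on $F$ such that $M+S$ is ample. Let $Y$ be the bundle above, with $Z=F$ and $m = n - \dim F$. Let $\pi : X \to Y$ be the blow up along $S \subset F \subset Y$, and let $\iota : E \hookrightarrow X$ be the exceptional divisor. We omit pullbacks from the notation.

Locally, $S$ is cut out by the equations of the $\Gamma_j$ and one more coordinate. Therefore the strict transforms $\widetilde\Gamma_j \sim G-M-E$ have simple normal crossings, and $K_X = K_Y + mE$. Let $\Delta = (1-\epsilon) \sum \widetilde\Gamma_j$. By (\ref{bundle}),
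\[
-(K_X + \Delta) \sim_\Q (G - K_F) + \epsilon \sum \widetilde\Gamma_j.
\]
Now $G-K_F$ is ample on $Y$, and $\sum \widetilde\Gamma_j$ is $\pi$-ample. So $(X,\Delta)$ is log Fano for small rational $\epsilon>0$.

For small rational $\delta>0$, the first term on the right-hand side of
\[
2G \sim_\Q (G+M-\delta E) + \widetilde\Gamma_j + (1+\delta)E
\]
is ample. Hence $B_+(G)$ lies in the union of $E$ and the strict transform $\widetilde F$ of $F$. By Proposition \ref{face}, $\iota_*\OMov(E)$ is a face of $\OMov_k(X)$.

The conormal bundle of $S$ in $Y$ is $\O_S(-S) \oplus M|_S^{\oplus m}$, since $S$ is the complete intersection of $p^{-1}(S)$ and the $\Gamma_j$. So we may write
\[
r : E = \P(\O_S(-S-M) \oplus \O_S^{\oplus m}) \longrightarrow S,
\]
with tautological class $\Gamma = \widetilde\Gamma_1|_E$. Since $\Gamma$ is effective, it cuts out a face $\Phi$ of $\OMov(E)$. We claim that $r_*\Phi = \OMov(S)$.

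The inclusion $r_*\Phi \subset \OMov(S)$ is clear. Conversely, given $\gamma \in \OMov(S)$, define $\widetilde\gamma \in N_1(E)_\R$ by
\[
((a\Gamma + r^*L) \cdot \widetilde\gamma) = (L \cdot \gamma).
\]
If $a\Gamma + r^*L$ has a nonzero section, then so does $L - i(S+M)|_S$ for some $i \geq 0$, and hence $(L \cdot \gamma) \geq 0$. So $\widetilde\gamma$ is nonnegative on effective divisors. By duality it lies in $\Phi$, and this proves the claim.

The cone $\iota_*\Phi$ is the face of $\iota_*\OMov(E)$ cut out by $\widetilde\Gamma_1$, so it is a face of $\OMov_k(X)$. Since $N^1(X)_\R$ is spanned by $N^1(F)_\R$, $G$, and $\widetilde\Gamma_1$, the projection to $N_1(F)_\R$ is injective on its span. This completes the case $n=k+1$.

Now suppose $n>k+1$. Let $(X,\Delta)$ be the $(k+1)$-dimensional pair just constructed, let $A$ be ample on $X$, and form
\[
p : X' = \P(\O_X \oplus A^{\oplus (n-k-1)}) \longrightarrow X,
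\]
with its divisors $G'$ and $\Gamma_j'$. Let $\Delta' = p^*\Delta + (1-\epsilon')\sum \Gamma'_j$. Then
\[
-(K_{X'}+\Delta') \sim_\Q G' - p^*(K_X+\Delta) + \epsilon' \sum \Gamma'_j,
\]
so $(X',\Delta')$ is log Fano for small rational $\epsilon'>0$.

Regard $E$ and $\widetilde F$ as subvarieties of the section $X \subset X'$. The divisor $G'+p^*G$ is trivial on $E$. Its augmented base locus lies in $B_+(G') \subset X$, because $p^*G$ is nef. It also lies in $p^{-1}(B_+(G))$, because $G'+p^*(G-N)$ is ample whenever $G-N$ is ample. So it lies in $E \cup \widetilde F$. By Proposition \ref{face}, the image of $\OMov(E)$ is a face of $\OMov_k(X')$. Since $N_1(X)_\R \to N_1(X')_\R$ is injective, this face is isomorphic to $\iota_*\OMov(E)$, and $(X',\Delta')$ is the required pair.
\end{proof}

\section{Constructing terminal Fano varieties}

To dispense with the boundary, we use a hypersurface in a toric variety that is obtained from a tower of projective bundles by a small modification. The modification makes the anticanonical class of the hypersurface ample, at the cost of one locus of quotient singularities. The failure of polyhedrality comes from the following rational surface. It is a blow up of $\P^2$ at nine points, and the argument is a variant of the classical one by Cremona transformations.

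\begin{proposition}\label{surface}
Let $S \subset \P^1 \times \P^1 \times \P^1$ be a very general surface of tridegree $(4,1,1)$, and let $H_1$, $H_2$, and $H_3$ be the classes of the fibers of the three projections. Then the cone
\[
\mathcal K = \{ (s,\beta_2,\beta_3) \in \R^3_{\geq 0} : -sH_1 + \beta_2H_2+\beta_3H_3 \mbox{ is pseudo-effective on } S \}
\]
is not polyhedral.
\end{proposition}

\begin{proof}
We have $H_i^2=0$, $(H_1 \cdot H_2) = (H_1 \cdot H_3) = 1$, and $(H_2 \cdot H_3) = 4$. So the $H_i$ span a lattice $\Lambda$ of signature $(1,2)$. It contains $-K_S = -2H_1+H_2+H_3$. For $j \in \Z$, let
\[
C_j = (1-j^2)H_1 + \frac{j(j-1)}{2}H_2 + \frac{j(j+1)}{2}H_3.
\]
Then $C_j^2=0$, and $C_{-1}$, $C_0$, and $C_1$ are $H_2$, $H_1$, and $H_3$, respectively. We claim that every $C_j$ is nef.

Let $\mathcal N \subset \Lambda$ be the set of classes that are nef on a very general $S$. Exchanging the last two factors shows that $\mathcal N$ is preserved by the linear involution taking $C_j$ to $C_{-j}$.

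Projection to the first two factors expresses $S$ as the blow up of $\P^1 \times \P^1$ at the eight base points of a pencil of curves of bidegree $(4,1)$. The base points determine the pencil, by the Koszul complex and the vanishing of $H^1(\O(-4,-1))$. The pencils form a Grassmannian of dimension $16$, so the eight points are very general. Exchanging the two factors of $\P^1 \times \P^1$, we see that $\mathcal N$ is also preserved by the involution that fixes $K_S$ and exchanges $H_1$ with $H_2$. This involution takes $C_j$ to $C_{-1-j}$ for $j=-1,0,1$. It does so for all $j$, because $C_j$ is quadratic in $j$. The two involutions together act transitively on the $C_j$, and $C_0$ is nef, so the claim follows.

By Riemann--Roch, the circular cone
\[
\mathcal Q = \{ D \in \Lambda_\R : D^2 \geq 0 \mbox{ and } (D \cdot (H_1+H_2+H_3)) \geq 0 \}
\]
consists of pseudo-effective classes. Regard $\mathcal K$ as a cone in $\Lambda_\R$, and let $j \geq 2$. The coordinates $s$, $\beta_2$, and $\beta_3$ of $C_j$ are positive, so $\mathcal K$ contains a neighborhood of $C_j$ in $\mathcal Q$. Since $C_j$ is nef, the plane $C_j^\perp$ supports $\mathcal K$ at $C_j$. It is the only supporting plane there, because any such plane must be tangent to $\mathcal Q$. If $\mathcal K$ were polyhedral, then each of the infinitely many planes $C_j^\perp$ would contain a facet, which is impossible.
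\end{proof}

Fix $c \geq 2$. Consider the polynomial ring with the following five groups of variables, graded by $\Z^3$.
\[
\begin{array}{c|ccccc}
 & x & y & g & w & z \\ \hline
\mbox{number of variables} & 2 & 4c & c+1 & 1 & c \\
\mbox{degree} & (1,0,0) & (0,1,0) & (-1,1,0) & (-4,0,1) & (0,-5,1)
\end{array}
\]
We write $[x], [y], \ldots$ for the degrees, and $\{x=0\}$ for the locus where all variables in the group $x$ vanish. The five degrees lie in an open half space. The sum of the degrees of all of the variables is $A+h$, where
\[
A = (-c-3,1,c) \mbox{ \ \ and \ \ } h = (0,0,1).
\]

The degrees $[x]$, $[y]$, and $[g]$ span a plane that does not contain $A$. The other nine triples are bases. In five of them, $A$ has positive coordinates:
\begin{align*}
A &= (3c-3)[x] + [y] + c[w] \\
  &= (3c-2)[x] + [g] + c[w] \\
  &= (4c-2)[x] + (5c+1)[g] + c[z] \\
  &= (4c-2)[y] + (c+3)[g] + c[z] \\
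  &= \tfrac{15c-11}{4}[y] + \tfrac{c+3}{4}[w] + \tfrac{3c-3}{4}[z].
\end{align*}
In the remaining four, it has a negative coordinate:
\begin{align*}
A &= (3c-2)[y] - (3c-3)[g] + c[w] \\
  &= -(c+3)[x] + (5c+1)[y] + c[z] \\
  &= (3c-\tfrac{11}{5})[x] + (c+\tfrac15)[w] - \tfrac15[z] \\
  &= -(15c-11)[g] + (4c-2)[w] - (3c-2)[z].
\end{align*}

Let $Z$ be the quotient of affine space by $\mathbb{G}_m^3$ with respect to the character $A$; see \cite[Chapters 14 and 15]{CLS}. A point is semistable exactly when it has a nonzero coordinate in each group of one of the triples
\begin{equation}\label{triples}
\{x,y,w\}, \quad \{x,g,w\}, \quad \{x,g,z\}, \quad \{y,g,z\}, \quad \{y,w,z\}.
\end{equation}
Every semistable point is stable, and the unstable locus has codimension at least two. So $Z$ is a projective simplicial toric variety of dimension $6c+1$, the class $A$ is ample, and $-K_Z = A+h$.

The degrees in each of the first four triples form a basis for $\Z^3$, and those in the last span a sublattice of index four. It follows that $Z$ is smooth away from $\{x=g=0\}$. Along this stratum it has transverse singularities of type
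\begin{equation}\label{type}
\tfrac14(1,1,\underbrace{-1,\ldots,-1}_{c+1}).
\end{equation}
The nontrivial group elements have ages $(3c+5)/4$, $(c+3)/2$, and $(c+7)/4$. These are greater than one, so the singularity is terminal, by the Reid--Tai criterion \cite[Section 4]{Reid}. It is Gorenstein when $c \equiv 1 \pmod 4$.

The relations
\[
h = [w]+4[x] = [z]+5[y] = [z]+5[g]+5[x]
\]
show that each triple in (\ref{triples}) supports monomials of degree $h$. Hence $h$ is Cartier and base point free. On $Z \times \P^1 \times \P^1$, let $H_2$ and $H_3$ be the classes of the fibers over the last two factors.

\begin{proposition}\label{terminal}
Let $X \subset Z \times \P^1 \times \P^1$ be a very general member of $|h+H_2+H_3|$, and let $n = \dim X = 6c+2$.
\begin{enumerate}
\item $X$ is a $\Q$-factorial Fano variety. Its singular locus has codimension $c+3$ and transverse type (\ref{type}).
\item For nonnegative real numbers $s$, $\beta_2$, and $\beta_3$, the class
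\[
D = s([w]-[x]) + \beta_2H_2+\beta_3H_3
\]
is nonnegative on $\OMov_{n-c}(X)$ if and only if $(s,\beta_2,\beta_3)$ lies in the cone $\mathcal K$ of Proposition \ref{surface}.
\end{enumerate}
\end{proposition}

\begin{proof}
The linear system is base point free and is not composed with a pencil. By Bertini's theorem, $X$ is irreducible, is smooth away from $\{x=g=0\}$, and meets that stratum transversely. The intersection is nonempty, because the stratum is a product with $\P^1 \times \P^1$. So $X$ has the stated quotient singularities, and in particular it is $\Q$-factorial. By adjunction, $-K_X$ is the restriction of the ample class $A+H_2+H_3$. This proves (1).

By (\ref{triples}), the locus $\{z=0\} \subset Z$ is disjoint from $\{w=0\}$ and from $\{x=0\}$. The coordinates $x$ express it as a projective bundle over $\P^1$, with fiber coordinates $y$ and $g$. The monomials of degree $h$ that involve no variable $z$ are the products of $w$ with quartic monomials in $x$. So the equation of $X$ has the form
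\[
wf + z_1q_1 + \cdots + z_cq_c = 0,
\]
where $f$ defines a very general surface $S$ of tridegree $(4,1,1)$. Therefore
\[
V = X \cap \{z=0\}
\]
is a projective bundle over $S$, of dimension $n-c$. Furthermore, $D|_V$ is the pullback of $-sH_1+\beta_2H_2+\beta_3H_3$. By duality on $V$, the class $D$ is nonnegative on all families sweeping out $V$ exactly when $(s,\beta_2,\beta_3) \in \mathcal K$.

It remains to see that the other families impose no condition. Since $[w]-[x] = [z]+5[g]$, this class is represented by each of the divisors $\{z_ig_j^5=0\}$. Their intersection in $X$ is the union of $V$ and $X \cap \{g=0\}$, and the second set has codimension $c+1$ in $X$. So any subvariety other than $V$ of dimension at least $n-c$ fails to be contained in one of these divisors. Since $H_2$ and $H_3$ are nef, $D$ is nonnegative on every family that sweeps out such a subvariety.
\end{proof}

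\section{Constructing curves from small modifications}

We now turn to the positive result. For $k=n$, it is standard to produce movable curves on $X$ from curves in the fibers of a Mori fiber space that avoid a set of codimension two; see \cite{Araujo}. The hypothesis on discrepancies lets us do the same inside an exceptional locus.

\begin{proposition}\label{curves}
Let $(X,\Delta)$ and $k$ be as in Theorem \ref{positive}. If a $\Q$-divisor $D$ is nonnegative on $\OMov_k(X)$, then $\dim B(D) < k$.
\end{proposition}

\begin{proof}
We run the minimal model program for $D$, with scaling of $A = -(K_X+\Delta)$. We show by induction that it consists of flips
\[
X = X_0 \dashrightarrow X_1 \dashrightarrow X_2 \dashrightarrow \cdots,
\]
and that the following conditions hold. Here $D_i$, $A_i$, and $\Delta_i$ denote the transforms on $X_i$.
\begin{enumerate}
\item The map $X \dashrightarrow X_i$ is a composition of $(K+\Delta)$-flips, and $D_i+tA_i$ is nef for some $t \geq 0$.
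\item This map identifies an open set $U_i \subset X$ with an open set $X_i \smallsetminus Z_i$, and $\dim (X \smallsetminus U_i) < k$.
\item If the center of $E$ on $X_i$ lies in $Z_i$, then $a(E,X_i,\Delta_i) > n-k+1$.
\end{enumerate}
For $i=0$, take $U_0=X$. Suppose that the conditions hold for $i$, and that $D_i$ is not nef.

Let $t_i>0$ be the least nonnegative number such that $D_i+t_iA_i$ is nef. Since $\ONE(X_i)$ is polyhedral, it has an extremal ray $R$ such that $D_i+t_iA_i$ vanishes on $R$ and $D_i+tA_i$ is negative on $R$ for $t<t_i$. So both $D_i$ and $K_{X_i}+\Delta_i$ are negative on $R$. Let $\varphi$ be the contraction of $R$, and let $L \subset X_i$ be the union of its positive-dimensional fibers.

We claim that $\dim L<k$. The pair $(X_i,\Delta_i)$ is $\Q$-factorial and klt. By (3) and (B), every component of $Z_i$ has codimension greater than $n-k+1$. In other words,
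\[
\dim Z_i \leq k-2.
\]
Suppose $L$ has a component $V$ of dimension at least $k$, and let $v$ be a general point of $V$. The fiber of $\varphi|_V$ through $v$ has dimension $d \geq 1$. Since $\dim Z_i \leq \dim V - 2$, this fiber meets $Z_i$ in dimension at most $d-2$, and misses it if $d=1$. Cutting the fiber by $d-1$ general hyperplanes through $v$, we obtain an irreducible curve $C \subset V$ that contains $v$, is contracted by $\varphi$, and is disjoint from $Z_i$.

By (2), $C$ is also a complete curve in $U_i \subset X$, and
\[
(D \cdot C) = (D_i \cdot C) < 0.
\]
So a family of $D$-negative curves sweeps out the birational transform of $V$ in $X$. This contradicts the hypothesis on $D$, and proves the claim.

Since $k<n$, the claim shows that $\varphi$ is small. Let $X_{i+1}$ be the $D_i$-flip. As $D_i+t_iA_i$ is pulled back from the base of $\varphi$, this is also the $(K_{X_i}+\Delta_i)$-flip, and $D_{i+1}+t_iA_{i+1}$ is nef. This gives (1). The open set $X_i \smallsetminus (Z_i \cup L)$ is identified with open sets in $X$ and in $X_{i+1}$. We take these to be $U_{i+1}$ and $X_{i+1} \smallsetminus Z_{i+1}$, and then (2) follows from the claim.

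To check (3), suppose the center of $E$ on $X_{i+1}$ lies in $Z_{i+1}$. Then its center on $X_i$ lies in $Z_i$ or in $L$. In the first case, (3) follows from (A) and the induction hypothesis. In the second case, its center on $X$ lies in $X \smallsetminus U_{i+1}$, so it has dimension less than $k$. By (A) and the hypothesis on $(X,\Delta)$,
\[
a(E,X_{i+1},\Delta_{i+1}) > a(E,X_i,\Delta_i) \geq a(E,X,\Delta) \geq n-k+1.
\]
This completes the induction.

The program terminates, so some $D_m$ is nef, and hence semiample. Since $X$ and $X_m$ are isomorphic in codimension one, multiples of $D$ and of $D_m$ have the same sections. Therefore $B(D) \subset X \smallsetminus U_m$, which has dimension less than $k$.
\end{proof}

\section{Proof of Theorems \ref{negative} and \ref{positive}}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $F = \P^1 \times \P^1 \times \P^1$, and let $S \subset F$ be a very general surface of tridegree $(2,2,2)$. Then $S$ is a K3 surface. By the Noether--Lefschetz theorem \cite[3.3]{Voisin}, its Picard group is generated by the three fiber classes $H_i$. We have
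\[
(a_1H_1+a_2H_2+a_3H_3)^2 = 4(a_1a_2+a_1a_3+a_2a_3),
\]
so no class has square $-2$, and $S$ contains no curve of negative self-intersection. Hence $\OMov(S)$, which is the nef cone, is the circular cone of classes with nonnegative square and nonnegative degree. The map $N_1(S)_\R \to N_1(F)_\R$ is an isomorphism. In the coordinates $b_i = (H_i \cdot \gamma)$, the image of $\OMov(S)$ is the cone displayed in Example \ref{fivefold}. Part (1) and the claims in the example now follow from Proposition \ref{log Fano}.

For part (2), let $X$ be as in Proposition \ref{terminal}. It is a $\Q$-factorial terminal Fano variety with the required singular locus, and it is Gorenstein when $c \equiv 1 \pmod 4$. The cone $\mathcal K$ is the intersection of $\R^3_{\geq 0}$ with the preimage of $\OMov_{n-c}(X)^\vee$ under a linear map. If $\OMov_{n-c}(X)$ were polyhedral, then $\mathcal K$ would be polyhedral, contrary to Proposition \ref{surface}.
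\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The cone $\OMov_k(X)^\vee$ contains the ample cone, so its rational points are dense in it. By Proposition \ref{curves}, it is contained in $\OAmp^{n-k}(X)$. Dualizing gives the reverse of (\ref{inclusion}). The cone $\OAmp^{n-k}(X)$ is rational polyhedral by \cite[Theorem 1.1]{BDPS}, and hence so is its dual.

If $X$ is a Fano manifold, take $\Delta=0$. A center of dimension less than $k$ has codimension at least $n-k+1$, so the hypothesis on discrepancies holds for every $k<n$. The case $k=n$ is given by \cite{BDPP} and \cite{BCHM}.
\end{proof}

\end{document}
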